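\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Polynomial Bounds for Vertex Partitions]{Polynomial Bounds for Partitions into Restricted or Nearly Regular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many theorems in graph theory find one large, well-behaved induced subgraph. Applied repeatedly, such a theorem covers most of the vertices with a few such subgraphs. Covering \emph{all} of the vertices in this way takes a number of steps which grows with the size of the graph.

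We begin with a well-known example. A set $X$ of vertices of a graph $G$ is \emph{$\e$-restricted} if $G[X]$ or its complement has maximum degree at most $\e|X|$, and $G$ is \emph{$H$-free} if it has no induced copy of $H$. R\"odl's theorem \cite{rodl} gives, for every $H$ and $\e>0$, a $\delta>0$ such that every $H$-free graph $G$ has an $\e$-restricted set of size at least $\delta|G|$. Chudnovsky, Scott, Seymour and Spirkl proved the corresponding statement about partitions:

\begin{theorem}[\cite{csss}]\label{thm:csss}
For every graph $H$ and every $\e>0$ there is an $N$ such that the vertices of every $H$-free graph can be partitioned into at most $N$ sets which are $\e$-restricted.
\end{theorem}

Good bounds are known for $\delta$. Fox and Sudakov \cite{fs} showed that $1/\delta$ is at most quasipolynomial in $1/\e$, and their bound was improved in \cite{bnss}. Buci\'c, Fox and Pham \cite{bfp} showed that it is polynomial exactly when $H$ satisfies the Erd\H{o}s--Hajnal conjecture \cite{eh}. Much less is known about $N$. The proof in \cite{csss}, which is extended in \cite{nguyen}, gives no comparable bound. Fox, Nguyen, Scott and Seymour \cite{fnss} took up the question of whether $N$ can be polynomial in $1/\e$, and proved $N\leq 480\e^{-4}$ when $H$ is the four-vertex path.

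We show that the two problems are polynomially equivalent, for every hereditary class of graphs. Our main result, Theorem \ref{thm:main}, has the following special case:
\begin{quote}
Let $0<\e\leq1/2$. If every set $U$ of vertices of $G$ has an $\e/2$-restricted subset of size at least $\delta|U|$, then the vertices of $G$ can be partitioned into
\[O\bigl(\delta^{-3}\e^{-4}\log(1/\delta\e)\bigr)\]
sets which are $\e$-restricted.
\end{quote}
It follows that $N$ is at most quasipolynomial for every $H$, and that it is polynomial if and only if $H$ satisfies the Erd\H{o}s--Hajnal conjecture. In particular, the bound is polynomial whenever $H$ has at most five vertices. It is also polynomial for graphs of bounded VC-dimension. We make no progress on the Erd\H{o}s--Hajnal conjecture itself, and for the four-vertex path the exponent in \cite{fnss} is better than ours.

The same theorem applies when no subgraph is forbidden, provided the parts may have any density.

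\begin{theorem}\label{thm:all}
Let $0<\e\leq1/2$. The vertices of every graph $G$ can be partitioned into $O(\e^{-7}\log(1/\e))$ sets $X$ such that the maximum and minimum degrees of $G[X]$ differ by at most $\e|X|$. Some graphs need at least $1/(5\e)$ sets.
\end{theorem}

Single nearly regular induced subgraphs were studied by Alon, Krivelevich and Sudakov \cite{aks}, whose bound for dense graphs is exponential in a power of $1/\e$. Conlon and Fox \cite{cf} partitioned every graph into boundedly many quasirandom parts, but quasirandomness allows a few vertices in each part to have arbitrary degrees.

As in \cite{egp,csss}, the proof absorbs leftover vertices into much larger parts. A vertex can join a large part if it is adjacent to the right proportion of it, and the difficulty is to find a few parts which between them accept every leftover vertex. By the minimax theorem, either the available parts cover most leftover vertices fractionally, or there is a measure on those vertices which no part covers well. In the first case, an energy increment argument in $L^2$ turns the fractional cover into a small cover (Section \ref{sec:cover}). In the second case, the measure becomes material for building further parts. Section \ref{sec:part} shows that the second case occurs only polynomially many times. The applications are in Section \ref{sec:bounds}.

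\section{Even Sets and Measures}

\subsection{Sets}

We fix a finite simple graph $G$ with vertex set $V$, and a nonempty set $P\subseteq[0,1]$ of permitted densities. We write $\Gamma(v)$ for the neighborhood of $v$, and $d_X(v)=|\Gamma(v)\cap X|$.

\begin{definition}
A set $X\subseteq V$ is \emph{$\e$-even} if there is a $p\in P$ such that
\[\bigl|d_X(v)-p(|X|-1)\bigr|\leq\e|X|\quad\text{for all }v\in X.\]
\end{definition}

When $P=\{0,1\}$, the $\e$-even sets are the $\e$-restricted sets. When $P=[0,1]$, they are the sets in which all degrees are within $2\e|X|$ of each other. Singletons are always even.

\begin{lemma}\label{lem:delete}
Let $\e\leq1$ and $\theta\leq1/2$. If $X$ is $\e$-even and $X'\subseteq X$ has $|X\setminus X'|\leq\theta|X|$, then $X'$ is $(\e+4\theta)$-even.
\end{lemma}
\begin{proof}
Each deleted vertex changes $d_X(v)-p(|X|-1)$ by at most $1$, and
\[\e|X|+|X\setminus X'|\leq\e|X'|+2|X\setminus X'|\leq(\e+4\theta)|X'|.\qedhere\]
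\end{proof}

\subsection{Measures}

Our parts will draw on sets of very different sizes, so we describe them first by measures. For a probability measure $w$ on $V$, let $d_w(v)=w(\Gamma(v))$. Inequalities between measures are pointwise, and the \emph{atoms} of $w$ are the numbers $w(v)$.

\begin{definition}
A \emph{pair} $(w,p)$ consists of a probability measure $w$ on $V$ and a number $p\in P$. It \emph{$\alpha$-fits} a vertex $v$ if $|d_w(v)-p|\leq\alpha$. It is \emph{$\alpha$-even} if it $\alpha$-fits every $v\in\supp w$.
\end{definition}

If $w'$ is obtained from $w$ by removing mass at most $\theta<1$ and renormalizing, then
\begin{equation}\label{eq:trim}
|d_{w'}(v)-d_w(v)|\leq\theta\quad\text{for all }v\in V.
\end{equation}

\section{Notation}

Logarithms are natural, and the constants implicit in $O(\cdot)$ are absolute unless we say otherwise. Until the end of Section \ref{sec:part} we fix $0\leq\e\leq1$, $0<\delta\leq1$ and $0<\eta\leq1/100$. Our hypothesis on $G$ will be:
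\begin{itemize}
\item[$(\ast)$] Every $U\subseteq V$ with $|U|\geq\eta^{-4}$ has an $\e$-even subset of size at least $\delta|U|$.
\end{itemize}
We set
\[D=8/\delta,\qquad T=\lceil D/\eta\rceil,\qquad\gamma=\eta/D,\qquad\alpha=\e+7\eta.\]
A quantity is \emph{polynomial} if it depends only on $\delta$ and $\eta$ and is at most $(\delta\eta)^{-O(1)}$.

We use Chernoff's inequality in the following form. If $Z$ is a sum of independent indicator variables, $\E Z\leq s$ and $0<\theta\leq1$, then
\begin{equation}\label{eq:chernoff}
\Pr\bigl(|Z-\E Z|>\theta s\bigr)\leq2e^{-\theta^2s/3}.
\end{equation}

\section{Sampling}

The hypothesis $(\ast)$ concerns uniform measures on sets, and we need it for arbitrary measures with small atoms. We apply it to a random sample, and then average over samples which give nearly the same degree function. Describing a degree function by a few sample points is a familiar device from property testing \cite{ggr}; see also \cite{bfp} for a related passage from samples to large sets.

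\begin{lemma}\label{lem:weighted}
Suppose $(\ast)$ holds. There is a polynomial $m$ such that, for every probability measure $\mu$ on $V$ with atoms at most $m^{-2}$, there is an $(\e+5\eta)$-even pair $(w,p)$ with $w\leq D\mu$.
\end{lemma}
\begin{proof}
Let $q=\lceil12\delta^{-1}\eta^{-3}\rceil$. Choose a polynomial integer $m\geq\eta^{-4}$ large enough that, with $\beta=\eta m^{-q}/4$,
\begin{equation}\label{eq:m}
\frac{q+\log(1/\beta)}{\delta m}\leq\frac{\eta}{6}.
\end{equation}
Choose $P_0\subseteq P$ with $|P_0|\leq2/\eta$ so that every point of $P$ is within $\eta$ of $P_0$.

Let $x_1,\ldots,x_m$ be independent samples from $\mu$. With probability at least $1/2$ they are distinct. In that case $(\ast)$ gives an $\e$-even set $X\subseteq\{x_1,\ldots,x_m\}$ with $|X|\geq\delta m\geq1/\eta$. Let $u$ be the uniform measure on $X$. For some $p\in P_0$, the pair $(u,p)$ is $(\e+2\eta)$-even.

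For indices $i_1,\ldots,i_q$, put
\[f(v)=\frac1q\bigl|\{a\leq q\mid x_{i_a}\in\Gamma(v)\}\bigr|.\]
If the $x_{i_a}$ are drawn independently and uniformly from $X$, then for each $v$ the variable $f(v)$ has mean $d_u(v)$ and variance at most $1/(4q)$. So the indices can be chosen to make $\|f-d_u\|^2\leq1/q$ in both $L^2(\mu)$ and $L^2(u)$. Then
\begin{equation}\label{eq:seed}
\|f-d_u\|_{L^2(\mu)}^2\leq\frac1q,\qquad u\bigl(\{|f-p|>\e+3\eta\}\bigr)\leq\frac1{q\eta^2}.
\end{equation}

By the pigeonhole principle, a single choice of $p,i_1,\ldots,i_q$ occurs on an event $\mathcal E$ of probability at least $\beta$. Fix the values of $x_{i_1},\ldots,x_{i_q}$ so that $\mathcal E$ still has probability at least $\beta$ over the remaining samples. The function $f$ is now fixed. Let $\nu=\E[u\mid\mathcal E]$. Both conditions in \eqref{eq:seed} are convex in $u$, so they hold for $\nu$.

Next we bound the density of $\nu$. Given $B\subseteq V$, let $Z$ count the remaining samples which lie in $B$. Then $\E e^Z\leq e^{2m\mu(B)}$, so by Jensen's inequality
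\[\E[Z\mid\mathcal E]\leq\log\E[e^Z\mid\mathcal E]\leq2m\mu(B)+\log(1/\beta).\]
Since $u(B)\leq(Z+q)/(\delta m)$, \eqref{eq:m} gives $\nu(B)\leq2\mu(B)/\delta+\eta/6$. Taking $B=\{v\mid\nu(v)>4\mu(v)/\delta\}$, the first term is at most $\nu(B)/2$, and so $\nu(B)\leq\eta/3$.

By \eqref{eq:seed} and the choice of $q$, we also have
\[\nu\bigl(\{|f-d_\nu|>\eta\}\setminus B\bigr)\leq\frac4{\delta q\eta^2}\leq\frac\eta3,
\qquad\nu\bigl(\{|f-p|>\e+3\eta\}\bigr)\leq\frac\eta3.\]
Remove these two sets and $B$ from $\nu$, and renormalize to obtain $w$. Then $w\leq8\mu/\delta$. On $\supp w$ we have $|d_\nu-p|\leq\e+4\eta$, and \eqref{eq:trim} gives $|d_w-p|\leq\e+5\eta$.
\end{proof}

\section{Covering Lemma}\label{sec:cover}

Suppose a random pair fits each vertex of a set $S$ with probability at least $\gamma$. A union bound shows that about $\gamma^{-1}\log|S|$ pairs suffice to fit all of $S$. When the measures have bounded density, we can remove the dependence on $|S|$ at a small cost in the quality of the fit.

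The reason is that the vertices have few essentially different degree patterns. The following lemma is the perceptron bound for covering numbers, as in \cite{zhang}.

\begin{lemma}\label{lem:energy}
Let $h_1,\ldots,h_k$ be vectors in a Hilbert space with $\|h_i\|^2\leq B$. There is a set $\mathcal T$ of at most $(2k+1)^{B/\eta^2}$ vectors, not depending on the order of the $h_i$, such that whenever $\|\sigma\|\leq1$, some $\tau\in\mathcal T$ satisfies $|\langle h_i,\sigma-\tau\rangle|\leq\eta$ for all $i$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ consist of the sums of at most $B/\eta^2$ terms of the form $\pm(\eta/B)h_i$. Start with $\tau=0$. If $|\langle h_i,\sigma-\tau\rangle|>\eta$, then adding $\pm(\eta/B)h_i$ to $\tau$, with the appropriate sign, decreases $\|\sigma-\tau\|^2$ by at least $\eta^2/B$. This can happen at most $B/\eta^2$ times.
\end{proof}

We combine this with the double sampling argument of Haussler and Welzl \cite{hw}.

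\begin{lemma}\label{lem:cover}
There is an integer $t=O(\delta^{-2}\eta^{-3}\log(1/\delta\eta))$ with the following property. Let $\lambda$ be a measure on $V$ of total mass at most $1$, and let $\pi$ be a probability distribution on finitely many pairs $(w,p)$, all with $w\leq2D\lambda$. Suppose each vertex of $S\subseteq V$ is $\alpha$-fitted with $\pi$-probability at least $\gamma$. Then there are at most $t$ of these pairs such that each vertex of $S$ is $(\alpha+2\eta)$-fitted by one of them.
\end{lemma}
\begin{proof}
We can choose $t$ of the stated size so that $\gamma t\geq8$ and
\begin{equation}\label{eq:t}
(4t+1)^{2D/\eta^2}\,2^{-\gamma t/2}<1/2.
\end{equation}
Draw $(w_1,p_1),\ldots,(w_{2t},p_{2t})$ independently from $\pi$. Let $\mathcal B$ be the event that some $v\in S$ is $(\alpha+2\eta)$-fitted by none of the first $t$ pairs, but is $\alpha$-fitted by at least $\gamma t/2$ of the last $t$. If the conclusion fails, then the first $t$ pairs always miss some $v\in S$. Applying Chebyshev's inequality to this $v$ and the last $t$ pairs gives $\Pr(\mathcal B)\geq1/2$.

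In $L^2(\lambda)$, let $h_i=dw_i/d\lambda$ and let $\sigma_v$ be the indicator function of $\Gamma(v)$. Then
\[\|h_i\|^2\leq2D,\qquad\|\sigma_v\|\leq1,\qquad d_{w_i}(v)=\langle h_i,\sigma_v\rangle.\]
Let $\mathcal T$ be given by Lemma \ref{lem:energy}. If $v$ witnesses $\mathcal B$ and $\tau\in\mathcal T$ approximates $\sigma_v$, then
\[J_\tau=\{i\mid|\langle h_i,\tau\rangle-p_i|\leq\alpha+\eta\}\]
has at least $\gamma t/2$ elements, all greater than $t$.

Now exchange the $i$th and $(t+i)$th samples with probability $1/2$, independently for each $i\leq t$. This changes neither the distribution of the samples, nor $\mathcal T$, nor the sizes $|J_\tau|$. If $|J_\tau|\geq\gamma t/2$, the probability that $J_\tau$ avoids $\{1,\ldots,t\}$ after the exchanges is at most $2^{-\gamma t/2}$. So \eqref{eq:t} gives $\Pr(\mathcal B)<1/2$, a contradiction.
\end{proof}

\section{Partitions}\label{sec:part}

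Throughout this section we assume $(\ast)$. Let $m$ and $t$ be given by Lemmas \ref{lem:weighted} and \ref{lem:cover}, and set
\[\kappa=\frac{\eta^2}{2DTt}.\]
Let $M\geq\max\{m^2,\eta^{-4}\}$ be a polynomial quantity, whose final value will be fixed in the proof of Theorem \ref{thm:main}.

\subsection{The Construction}

We proceed in stages $j=1,2,\ldots,T$, possibly stopping early. At the start of stage $j$ we have a set $L_j$ of vertices which have not yet been dealt with, and probability measures $\mu_1,\ldots,\mu_{j-1}$. We begin with $L_1=V$. Put
\[\lambda_j=\frac1T\sum_{i<j}\mu_i,\]
and let $\cW_j$ be the set of $\alpha$-even pairs $(w,p)$ with $w\leq2D\lambda_j$. In particular, $\cW_1$ is empty.

\begin{definition}
A probability measure $\mu$ on $L_j$ is \emph{poorly fitted} if, for every pair in $\cW_j$, the set of vertices which it $\alpha$-fits has $\mu$-measure less than $\gamma$.

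Let $N_j$ be the largest integer $N\geq1$ for which there is a poorly fitted measure with atoms at most $1/N$. If there is no poorly fitted measure, let $N_j=0$.
\end{definition}

Note that $N_j\leq|L_j|$. The next lemma combines duality with a covering lemma, as in \cite{ak}.

\begin{lemma}\label{lem:stage}
There are at most $t$ pairs in $\cW_j$ such that all but at most $N_j$ vertices of $L_j$ are $(\alpha+2\eta)$-fitted by one of them.
\end{lemma}
\begin{proof}
We may assume $N_j<|L_j|$. The probability measures on $L_j$ with atoms at most $1/(N_j+1)$ form a nonempty polytope $\mathcal M$, and none of them is poorly fitted. The pairs in $\cW_j$ fit only finitely many different subsets of $V$. So the minimax theorem gives a finitely supported distribution $\pi$ on $\cW_j$ such that the function
\[c(v)=\pi\bigl(\{(w,p)\mid(w,p)\ \alpha\text{-fits }v\}\bigr)\]
satisfies $\int c\,d\mu\geq\gamma$ for every $\mu\in\mathcal M$. The uniform measure on any $N_j+1$ vertices of $L_j$ belongs to $\mathcal M$. Hence at most $N_j$ vertices of $L_j$ have $c(v)<\gamma$. Apply Lemma \ref{lem:cover} to the others, with $\lambda=\lambda_j$.
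\end{proof}

Stage $j$ consists of the following steps.
\begin{itemize}
\item Select pairs as in Lemma \ref{lem:stage}, and assign each vertex of $L_j$ which they $(\alpha+2\eta)$-fit to one pair which does so. We call it a \emph{passenger} of that pair. Let $R_j$ be the rest of $L_j$, so $|R_j|\leq N_j$.
\item If $\kappa N_j<M$, stop.
\item Otherwise, let $\mu_j$ be a poorly fitted measure with atoms at most $1/N_j$.
\item While more than $\kappa N_j$ vertices of $R_j$ remain, use $(\ast)$ to remove an $\e$-even set containing at least a proportion $\delta$ of them. We call these \emph{greedy sets}. Let $L_{j+1}$ be what remains.
\end{itemize}
Each stage produces at most $1+\delta^{-1}\log(1/\kappa)$ greedy sets, each of size at least $\delta M$. Whenever stage $j+1$ takes place, we have
\begin{equation}\label{eq:decay}
N_{j+1}\leq|L_{j+1}|\leq\kappa N_j.
\end{equation}

\subsection{Termination}

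The measures $\mu_j$ may live on sets of wildly different sizes. By giving them equal weight, we find a pair which should have been available at one of the stages.

\begin{lemma}\label{lem:stop}
The construction stops at some stage $j_*\leq T$.
\end{lemma}
\begin{proof}
Otherwise $\mu_1,\ldots,\mu_T$ are all defined. Their average $\mu$ has atoms at most $1/M\leq m^{-2}$. By Lemma \ref{lem:weighted}, there is an $(\e+5\eta)$-even pair $(w,p)$ with $w\leq D\mu$. Write
\[w=w_1+\cdots+w_T,\qquad 0\leq w_i\leq(D/T)\mu_i,\]
by taking $w_i(v)=w(v)\mu_i(v)/(T\mu(v))$ on $\supp\mu$.

Let $j$ be the largest index with $w_j(V)\geq\eta/T$. Then
\[\sum_{i\geq j}w_i(V)\leq D/T+\eta\leq2\eta.\]
Let $w'$ be the normalization of $\sum_{i<j}w_i$, so $w'\leq2D\lambda_j$. By \eqref{eq:trim}, the pair $(w',p)$ $\alpha$-fits every vertex of $\supp w$. In particular, $(w',p)\in\cW_j$. But
\[\mu_j(\supp w)\geq(T/D)\,w_j(V)\geq\eta/D=\gamma,\]
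so $\mu_j$ is not poorly fitted, a contradiction.
\end{proof}

\subsection{From Measures to Sets}

Every vertex is now exactly one of the following: a passenger, a member of a greedy set, or a member of $R_{j_*}$. It remains to replace each selected pair by a set large enough to absorb its passengers. We draw these sets at random, taking so few vertices that the greedy sets are barely affected.

\begin{theorem}\label{thm:main}
Suppose $(\ast)$ holds. Then $V$ can be partitioned into
\[O\bigl(\delta^{-3}\eta^{-4}\log(1/\delta\eta)\bigr)\]
sets which are $(\e+20\eta)$-even.
\end{theorem}
\begin{proof}
At most $Tt$ pairs were selected, where a pair selected at several stages is counted separately at each. Consider a pair $(w,p)$ selected at stage $j$. Necessarily $j\geq2$. Give it the target size
\[s=\kappa N_{j-1}/\eta\geq M.\]
By \eqref{eq:decay}, the pair has at most $\eta s$ passengers, and the atoms of $\lambda_j$ are at most $1/N_{j-1}$. So, for every $v$,
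\[s\,w(v)\leq\frac{2D\kappa}{\eta}=\frac{\eta}{Tt}.\]
We may therefore choose pairwise disjoint random sets $Y$, one for each selected pair, as follows. Independently of the other vertices, each $v\in V$ joins the set belonging to $(w,p)$ with probability $s\,w(v)$, and joins no set with the remaining probability. We say $v$ is \emph{drawn} if it joins some set. This has probability at most $\eta$.

We want the following to hold.
\begin{itemize}
\item At most $2\eta|X|$ vertices are drawn from each greedy set $X$.
\item For each selected pair, $\bigl||Y|-s\bigr|\leq\eta s$.
\item For each selected pair, $|d_Y(v)-s\,d_w(v)|\leq\eta s$ whenever $v$ is a passenger of that pair or $v\in Y$.
\end{itemize}
By \eqref{eq:chernoff}, the first condition fails for a given $X$ with probability at most $2e^{-\eta\delta M/3}$. The event $v\in Y$ is independent of $d_Y(v)$, and $\sum_v\Pr(v\in Y)=s$. So the other two conditions fail for a given pair with probability at most
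\[2(1+\eta s+s)e^{-\eta^2s/3}.\]
The numbers of pairs and greedy sets have polynomial bounds which do not involve $M$. Since $s\geq M$, a sufficiently large polynomial $M$ makes the total probability of failure less than $1$. Fix an outcome in which all three conditions hold.

For each selected pair, let $Q$ consist of $Y$ together with those passengers of the pair which were not drawn. Then $(1-\eta)s\leq|Q|\leq(1+2\eta)s$. Each $v\in Q$ is a passenger or lies in $\supp w$, so $|d_w(v)-p|\leq\e+9\eta$. Therefore
\begin{align*}
\bigl|d_Q(v)-p(|Q|-1)\bigr|
&\leq|d_Q(v)-d_Y(v)|+|d_Y(v)-s\,d_w(v)|\\
&\qquad+s|d_w(v)-p|+\bigl|s-|Q|+1\bigr|\\
&\leq\eta s+\eta s+(\e+9\eta)s+3\eta s\\
&\leq(\e+20\eta)|Q|.
\end{align*}
These sets $Q$ are parts of our partition. So are the greedy sets with their drawn vertices removed, which are $(\e+8\eta)$-even by Lemma \ref{lem:delete}.

Only the undrawn vertices of $R_{j_*}$ remain, and there are fewer than $M/\kappa$ of them. Using $(\ast)$, remove at most $1+\delta^{-1}\log(M/\kappa)$ sets which are $\e$-even, until fewer than $\eta^{-4}$ vertices are left. Make these singletons.

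The total number of parts is at most
\[Tt+T\bigl(1+\delta^{-1}\log(1/\kappa)\bigr)+1+\delta^{-1}\log(M/\kappa)+\eta^{-4},\]
which is $O(\delta^{-3}\eta^{-4}\log(1/\delta\eta))$.
\end{proof}

\section{Quantitative Bounds}\label{sec:bounds}

\subsection{Restricted Sets}

Let $\mathcal C$ be a class of graphs closed under taking induced subgraphs. Let $\delta_{\mathcal C}(\e)$ be the largest $\delta\leq1$ such that every $G\in\mathcal C$ has an $\e$-restricted set of size at least $\delta|G|$. Let $N_{\mathcal C}(\e)$ be the least $N$ such that every $G\in\mathcal C$ can be partitioned into at most $N$ sets which are $\e$-restricted.

\begin{theorem}\label{thm:restricted}
If $0<\e\leq1/2$ and $\delta=\delta_{\mathcal C}(\e/2)>0$, then
\[1/\delta_{\mathcal C}(\e)\leq N_{\mathcal C}(\e)=O\bigl(\delta^{-3}\e^{-4}\log(1/\delta\e)\bigr).\]
\end{theorem}
\begin{proof}
For the lower bound, take the largest part of a partition. For the upper bound, apply Theorem \ref{thm:main} with $P=\{0,1\}$, with $\e/2$ in place of $\e$, and with $\eta=\e/100$.
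\end{proof}

We write $\delta_H$ and $N_H$ when $\mathcal C$ is the class of $H$-free graphs. Recall that $H$ has the \emph{Erd\H{o}s--Hajnal property} if there is a $c>0$ such that every $H$-free graph $G$ has a clique or independent set of size at least $|G|^c$. We quote three results.
\begin{itemize}
\item For every $H$ there is a $C$ such that, for all small $\e$,
\[\delta_H(\e)\geq\exp\bigl(-C\log^2(1/\e)/\log\log(1/\e)\bigr)\]
(see \cite{bnss}).
\item If $H$ has the Erd\H{o}s--Hajnal property, there is a $C$ such that $\delta_H(\e)\geq\e^C$ for all $\e\leq1/2$ (see \cite{bfp}).
\item If $\mathcal C$ is the class of graphs of VC-dimension at most $d$, there is a $C$ such that $\delta_{\mathcal C}(\e)\geq\e^C$ for all $\e\leq1/2$ (see \cite{nss6}).
\end{itemize}
Such results are often stated for edge density. This makes no difference here: a set of edge density at most $\e/4$ becomes $\e$-restricted after deleting at most half of its vertices.

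\begin{cor}
\leavevmode
\begin{enumerate}
\item For every $H$ there is a $C$ such that, for all small $\e$,
\[N_H(\e)\leq\exp\bigl(C\log^2(1/\e)/\log\log(1/\e)\bigr).\]
\item $H$ has the Erd\H{o}s--Hajnal property if and only if there is a $C$ such that $N_H(\e)\leq\e^{-C}$ for all $\e\leq1/2$.
\item For every $d$ there is a $C$ such that, for all $\e\leq1/2$, every graph of VC-dimension at most $d$ can be partitioned into at most $\e^{-C}$ sets which are $\e$-restricted.
\end{enumerate}
\end{cor}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:restricted} and the quoted results. For the converse in (2), let $G$ be $H$-free on $n$ vertices, with $n$ large, and take $\e=n^{-1/(C+1)}$. Some $\e$-restricted set $X$ has $|X|\geq\e^Cn=1/\e$. It contains a clique or independent set of size at least $|X|/(\e|X|+1)\geq1/(2\e)$.
\end{proof}

Every graph with at most five vertices has the Erd\H{o}s--Hajnal property, the last case having been settled in \cite{nss7}. So (2) gives a polynomial bound for all of these graphs.

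\subsection{One Nearly Regular Set}

From now on $P=[0,1]$. To prove Theorem \ref{thm:all}, we need $(\ast)$ for an arbitrary graph. We first find a fractional solution as a critical point. The method of following a minimax value as a parameter varies is in the spirit of Struwe's monotonicity argument \cite{struwe}.

We use the following case of the saddle point theorem \cite[Theorem 4.6]{rab}. Let $F$ be a $C^1$ function on a finite-dimensional space $E_-\oplus E_+$, with $|\nabla F|\to\infty$ at infinity. Let $B$ be a closed ball about $0$ in $E_-$ with $\max_{\partial B}F<\inf_{E_+}F$. Then $\inf_h\max_B F\circ h$ is a critical value of $F$, where $h$ ranges over the continuous maps $B\to E_-\oplus E_+$ which fix $\partial B$ pointwise.

\begin{lemma}\label{lem:saddle}
Let $A$ be the adjacency matrix of a graph on $n$ vertices, and let $k,s>0$ satisfy $sn>k(k+3s)$. Then there are $w\in[0,1]^n$ and $c\in\mathbb R$ such that $\sum_iw_i\geq k$, and $(Aw)_i\in[c,c+s]$ whenever $w_i>0$.
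\end{lemma}
\begin{proof}
Let $\psi(x)=\frac12\operatorname{dist}(x,[0,1])^2$. Let $\chi$ be a bounded $C^1$ function with $|\chi'|\leq1$ and $\chi(x)=x$ on $[-2n,2n]$. For large $K$ and $c\in I=[-2s,k+s]$, define on $\mathbb R^n\times\mathbb R^n$
\begin{multline*}
F_c(a,b)=\tfrac12\langle A(b-a),b-a\rangle-c\,\chi\Bigl(\sum_i(b_i-a_i)\Bigr)\\
-s\sum_ib_i+K\sum_i\bigl(\psi(b_i)-\psi(a_i)\bigr).
\end{multline*}
In this proof, implicit constants may depend on $n$, $k$ and $s$, but not on $K$ or $c$.

If $r$ is the largest distance from a coordinate of $(a,b)$ to $[0,1]$, then
\[\|\nabla F_c(a,b)\|_\infty\geq(K-2n)r-O(1).\]
So the gradient tends to infinity at infinity, and $r=O(1/K)$ at every critical point. For large $K$, the function $F_c$ is bounded below on $E_+=\{a=0\}$ and tends to $-\infty$ on $E_-=\{b=0\}$, uniformly for $c\in I$. The saddle point theorem, with the same ball for all $c$, gives a critical value $\Phi(c)$. Since $\chi$ is bounded, $\Phi$ is continuous.

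Write $w=b-a$ and $u=Aw$. For large $K$, the critical points are exactly the solutions in $[-1/4,5/4]^{2n}$ of
\begin{equation}\label{eq:crit}
K\psi'(a_i)=c-u_i,\qquad K\psi'(b_i)=c+s-u_i.
\end{equation}
Since $\psi'$ is nondecreasing, $w_i>0$. If $u_i<c$, then $a_i,b_i>1$. If $u_i>c+s$, then $a_i,b_i<0$. In both of these cases $w_i=s/K$.

We claim that, for all large $K$, some critical point of some $F_c$ with $c\in I$ has $\sum_iw_i\geq k$. Suppose this fails for a given $K$. The equations \eqref{eq:crit} are piecewise linear, so their solutions $(c,a,b)$ form a finite union of compact convex polytopes. Along a segment in one of these polytopes,
\[dF=-\Bigl(\sum_iw_i\Bigr)\,dc,\]
so $F$ changes by at most $k$ times the change in $c$. For each polytope, consider the set of $c$ for which $\Phi(c)$ is attained at one of its points $(c,a,b)$. These finitely many sets are closed, they cover $I$, and $\Phi$ is $k$-Lipschitz on each. Hence $\Phi$ is $k$-Lipschitz on $I$.

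Our supposition also gives $0\leq u_i<k$ at every critical point. At $c=-2s$, all the coordinates are therefore $O(1/K)$, and $\Phi(-2s)=O(1/K)$. At $c=k+s$, they are all $1+O(1/K)$, and $\Phi(k+s)=-sn+O(1/K)$. Thus $sn\leq k(k+3s)+O(1/K)$, which is false for large $K$. This proves the claim.

Now let $K\to\infty$ along a sequence for which the critical points given by the claim, and their parameters $c$, converge. The limit $w$ lies in $[0,1]^n$ and has sum at least $k$. If $w_i>0$ in the limit, then eventually $w_i\neq s/K$, and so $u_i\in[c,c+s]$.
\end{proof}

\begin{lemma}\label{lem:one}
There is an absolute constant $C$ such that, for $0<\e\leq1/2$, every graph on $n\geq C\e^{-3}\log(1/\e)$ vertices has an $\e$-even set of size at least $\e n/6$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:saddle} with $k=\e n/3$ and $s=\e k$, and let $\sigma=\sum_iw_i\geq k$. Since $0\leq(Aw)_i\leq\sigma$, there is a $p\in[0,1]$ with $|(Aw)_i-p\sigma|\leq\e\sigma/2$ whenever $w_i>0$.

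Put each vertex $i$ into $X$ independently with probability $w_i$. As in the proof of Theorem \ref{thm:main}, except with probability $2(1+\sigma)e^{-\e^2\sigma/1200}$ we have
\[\bigl||X|-\sigma\bigr|\leq\e\sigma/20\quad\text{and}\quad|d_X(i)-(Aw)_i|\leq\e\sigma/20\ \text{ for all }i\in X.\]
This probability is less than $1$ when $C$ is large. For such an $X$ we have $|X|\geq k/2$, and for every $i\in X$,
\[\bigl|d_X(i)-p(|X|-1)\bigr|\leq\e\sigma/2+\e\sigma/10+1\leq\e|X|.\qedhere\]
\end{proof}

\subsection{Nearly Regular Partitions}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\eta=c\e$, where $c\leq1/100$ is a small absolute constant. By Lemma \ref{lem:one}, every graph satisfies $(\ast)$ with $\e/4$ in place of $\e$ and with $\delta=\e/24$. Theorem \ref{thm:main} gives a partition into $O(\e^{-7}\log(1/\e))$ sets which are $\e/2$-even. In each such set $X$, the degrees differ by at most $\e|X|$.

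For the lower bound we use a random graph with varying expected degrees, as in \cite{aks}. Join $i,j\in\{1,\ldots,n\}$ independently with probability $(i+j)/(2n)$. By Chernoff's inequality and a union bound, there is an outcome in which
\[\sum_{i\in Y}d_X(i)=\sum_{i\in Y}\sum_{j\in X}\frac{i+j}{2n}+o(n^2)\]
uniformly over all sets $X$ and $Y$. Suppose $|X|=x$ and the degrees in $G[X]$ differ by at most $\e x$. Comparing the $\lfloor x/2\rfloor$ largest and the $\lfloor x/2\rfloor$ smallest elements of $X$ gives
\[\frac{x\lfloor x/2\rfloor^2}{2n}\leq\frac{\e x^2}{2}+o(n^2).\]
Hence $x\leq4\e n+o(n)$, and for large $n$ at least $1/(5\e)$ parts are needed.
\end{proof}

We do not know the correct exponent in Theorem \ref{thm:all}, which lies between $1$ and $7$.

\end{document}
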